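\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathsf{L}^2}
\newcommand{\Lone}{\mathsf{L}^1}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\W}{\mathsf{W}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\ie}{_{i,\varepsilon}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

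\begin{document}

\title[A short proof of operator estimates for the Robin Laplacian]
{A short proof of operator estimates for homogenization of the Robin Laplacian in a perforated domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove from a domain $\Omega\subset\R^n$, $n\ge2$, an $\eps$-periodic family of balls of radius $d\e=o(\eps)$, and consider the Laplacian with a Robin condition on their boundaries. Khrabustovskyi and Plum proved that it converges in the norm resolvent sense to the Dirichlet Laplacian in $\Omega$ plus a constant $V$, and estimated the rate. We give a short proof of their theorem, based on one integral identity and the Poincar\'e inequality on a cube. The argument is the same for all sizes of the holes and of the Robin coefficient. In every dimension it gives the better rate $|V\e-V|+\eps+(d\e/\eps)^{n/2}$, where $V\e$ is the usual explicit approximation of $V$. Their $\L\to\H^1$ estimates and their spectral estimate are recovered as well.
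\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This note concerns the rate of homogenization for the Laplacian in a domain with many small Robin holes. We first describe the problem, then outline our argument, and then relate it to the literature.

\subsection{Homogenization of the Robin Laplacian}

Let $\Omega\e$ be obtained from a domain $\Omega\subset\R^n$ by removing balls $D\ie$ of radius $d\e$ centered on an $\eps$-periodic lattice, where
\[
\Lambda\e\ceq d\e/\eps\to0\quad\text{as }\eps\to0 .
\]
Given $f\in\L(\Omega)$ and $\gamma\e\in[0,\infty)$, let $u\e$ solve
\[
-\Delta u\e+u\e=f\ \text{ in }\Omega\e,\qquad
\frac{\partial u\e}{\partial n}+\gamma\e u\e=0\ \text{ on }\bigcup_i\partial D\ie,\qquad
u\e=0\ \text{ on }\partial\Omega .
\]
Denote by $\varkappa_n$ the area of the unit sphere in $\R^n$, and by $\Phi$ the radial profile of the fundamental solution of $-\Delta$:
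\[
\Phi(t)\ceq\frac{t^{2-n}}{(n-2)\varkappa_n}\quad(n\ge3),\qquad
\Phi(t)\ceq-\frac{\ln t}{2\pi}\quad(n=2).
\]
In every dimension $\Phi>0$ on $(0,1)$ and $\Phi'(t)=-(\varkappa_nt^{n-1})^{-1}$. The relevant parameters are
\begin{equation}\label{PQV}
P\e\ceq\frac{\varkappa_n\gamma\e d\e^{n-1}}{\eps^n},\qquad
Q\e\ceq\frac1{\eps^n\Phi(d\e)},\qquad
V\e\ceq\frac{P\e Q\e}{P\e+Q\e}.
\end{equation}
We suppose that $P\e\to P$ and $Q\e\to Q$ with $P,Q\in[0,\infty]$. If $P<\infty$ or $Q<\infty$, then $V\e$ has a finite limit $V$. By the work of Brillard \cite{Br88} and Kaizu \cite{Ka89}, $u\e$ then converges to the solution $u$ of
\[
-\Delta u+Vu+u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
If $P=Q=\infty$, then $u\e$ tends to zero.

\subsection{Main results}

The main theorem of Khrabustovskyi and Plum \cite[Theorem~2.1]{KP22} states that, if $P<\infty$ or $Q<\infty$, then $\|u\e-u\|_{\L(\Omega\e)}\le C\eta\e\|f\|_{\L(\Omega)}$, where
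\begin{equation}\label{eta}
\eta\e\ceq
\begin{cases}
\max\{|V\e-V|;\,\eps;\,\Lambda\e\},&n\ge5,\\
\max\{|V\e-V|;\,\eps;\,\Lambda\e|\ln\Lambda\e|\},&n=4,\\
\max\{|V\e-V|;\,\eps;\,\Lambda\e^{1/2}\},&n=3,\\
\max\{|V\e-V|;\,\eps|\ln\eps|;\,|\ln\Lambda\e|^{-1/2}\},&n=2.
\end{cases}
\end{equation}
Under the same hypotheses we prove this estimate with $\eta\e$ replaced by
\begin{equation}\label{delta}
\delta\e\ceq|V\e-V|+\eps+\Lambda\e^{n/2}\le C\eta\e .
\end{equation}

We compare $u\e$ with $w\e u$, where $w\e$ is a truncated radial harmonic function satisfying the Robin condition. The only singular term in the error contains $\nabla w\e\cdot\nabla u$, and one integration by parts removes the derivative from $w\e$. What remains is of two kinds.
\begin{itemize}
\item An $\H^1$ function is multiplied by a weight which is \emph{bounded by one} and has a small mean square on each cell.
\item An integral over $\Omega$ is replaced by a sum of spherical means taken at the scale $\eps$.
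\end{itemize}
Both are controlled by Poincar\'e's inequality on a cube of size $\eps$. In particular, the main theorem needs no estimate of a trace on the small spheres $\partial D\ie$, no Sobolev or Hardy inequality, and no abstract convergence theorem.

\subsection{Previous works on operator estimates in perforated domains}

The proof in \cite{KP22} develops the approach of Khrabustovskyi and Post \cite{KP18} to Dirichlet holes. It verifies the hypotheses of abstract theorems of Post \cite{P06} and Ann\'e and Post \cite{AP21} for a test function which is flattened near each hole. The flattening is controlled by Sobolev embeddings, with a study of the embedding constants for $n=4$, and it is responsible for the $\Lambda\e$-dependent terms in \eqref{eta}.

The closest later results are due to Borisov \cite{Bo1,Bo2} and to Borisov and K\v{r}\'{\i}\v{z} \cite{BK}. They allow non-periodic holes of general shape, variable coefficients and nonlinear Robin conditions, none of which is considered here. In our notation, \cite{Bo1} treats $Q<\infty$ with a multiplicative corrector, \cite{Bo2} treats a regime with $P=0$, and \cite{BK} treats the vanishing limit. The terms $\eps$ and $\Lambda\e^{n/2}$ already appear in \cite{Bo1} and \cite{Bo2}, respectively, and in some regimes these papers give finer bounds than \eqref{delta}. Their proofs rest on a series of local estimates near the holes, and the case $0<P<\infty$, $Q=\infty$ lies outside their hypotheses.

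Our ingredients are classical. The function $w\e$ is a Robin version of the test function of Cioranescu and Murat \cite{CM82}, and near the holes it coincides with the corrector of \cite{KP22}. An energy estimate for $u\e-w\e u$, with the derivative moved off the corrector, is the scheme behind the error bounds of Kacimi and Murat \cite{KM89} and Allaire \cite{Al91} for Dirichlet holes; see also \cite{Ji20,RS24}. In \cite{KM89,Al91} the limit $u$ is taken in $\W^{2,\infty}$, which is too much for an operator estimate. The point of this note is that the elementary Lemma~\ref{lem:weight} makes this scheme work for $u\in\H^2$, and that the same lemma disposes of the integrals over the holes.

\section{Setting of the problem and main results}\label{sec:2}

As in \cite{KP22}, the domain $\Omega\subset\R^n$, $n\ge2$, may be unbounded, and is uniformly regular of class $\mathsf C^2$ in the sense of \cite[Definition~1]{Br61}. Bounded $\mathsf C^2$ domains are included. We use two consequences of this hypothesis. First, the Dirichlet Laplacian $\Delta_\Omega$ has domain $\H^2(\Omega)\cap\H^1_0(\Omega)$, and on this domain \cite[Theorem~2]{Br61}
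\begin{equation}\label{reg}
\|u\|_{\H^2(\Omega)}\le C\big(\|\Delta u\|_{\L(\Omega)}+\|u\|_{\L(\Omega)}\big).
\end{equation}
Second, $\partial\Omega$ is flattened by charts of a fixed size with uniform bi-Lipschitz constants. Hence there is $c>0$ such that the balls $B(y,t)$ satisfy
\begin{equation}\label{density}
|B(y,t)\setminus\Omega|\ge ct^n\quad\text{for }y\in\partial\Omega,\ 0<t\le1 .
\end{equation}

For $i\in\Z^n$ put $x\ie\ceq\eps i$ and $\square\ie\ceq x\ie+(-\eps/2,\eps/2)^n$. Let $\I\e$ be the set of those $i$ for which $\square\ie\subset\Omega$; all sums over $i$ run over $\I\e$. We set
\[
D\ie\ceq B(x\ie,d\e),\qquad D\e\ceq\bigcup_{i\in\I\e}\overline{D\ie},\qquad\Omega\e\ceq\Omega\setminus D\e .
\]
Throughout, $0<\eps\le\eps_0<1$. Here $\eps_0$ is such that $\Lambda\e\le1/4$ and, if $P<\infty$ or $Q<\infty$, $\sup_{\eps\le\eps_0}V\e<\infty$. The range of $\eps$ in \cite{KP22} has these properties. Constants $C$ do not depend on $\eps$, on $i$, or on the functions being estimated. We write $\|\cdot\|$ for the norm of $\L(\Omega)$.

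Let $\A\e$ be the self-adjoint operator in $\L(\Omega\e)$ generated by the closed form
\[
\a\e[g,v]\ceq\int_{\Omega\e}\nabla g\cdot\nabla\bar v\d x+\gamma\e\sum_i\int_{\partial D\ie}g\bar v\d s,\qquad
\dom(\a\e)\ceq\{g\in\H^1(\Omega\e):\ g|_{\partial\Omega}=0\},
\]
and let $\bb\e[g,v]\ceq\a\e[g,v]+(g,v)_{\L(\Omega\e)}$. For $P<\infty$ or $Q<\infty$, let $\A\ceq-\Delta_\Omega+V$. With $J\e$ denoting restriction from $\Omega$ to $\Omega\e$, we have
\[
u\e=\Res\e J\e f,\quad u=\Res f,\qquad\text{where }\ \Res\e\ceq(\A\e+\Id)^{-1},\quad\Res\ceq(\A+\Id)^{-1}.
\]

To define the corrector, let $Y\ie\ceq\{x:\ d\e<|x-x\ie|<\eps/4\}$ for $i\in\I\e$, and put
\begin{equation}\label{w}
w\e\ceq1-\omega\e,\qquad\omega\e\ceq V\e\eps^n\Phi(r\e),\qquad
r\e(x)\ceq\begin{cases}d\e,&x\in D\e,\\|x-x\ie|,&x\in Y\ie,\\ \eps/4&\text{elsewhere.}\end{cases}
\end{equation}
These functions are Lipschitz, and $0\le\omega\e\le V\e/Q\e\le1$.

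\begin{theorem}\label{th1}
Let $P<\infty$ or $Q<\infty$, and let $\delta\e$ be given by \eqref{delta}. Then
\begin{align}
\|\Res\e J\e-J\e\Res\|_{\L(\Omega)\to\L(\Omega\e)}&\le C\delta\e,\label{th1:L2}\\
\|\Res\e J\e-J\e w\e\Res\|_{\L(\Omega)\to\H^1(\Omega\e)}&\le C\delta\e.\label{th1:H1}
\end{align}
\end{theorem}

The next three theorems cover the remaining results of \cite{KP22}. The corrector used there is
\[
G\e(x)\ceq-V\e\eps^n\sum_i\Phi(|x-x\ie|)\,\phi\big(4|x-x\ie|/\eps\big),
\]
where $\phi$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\ell\e\ceq1$ for $n\ge3$ and $\ell\e\ceq|\ln\eps|$ for $n=2$.

\begin{theorem}\label{th2}
Let $P<\infty$ or $Q<\infty$. Then
\begin{align}
\|\Res\e J\e-(\Id+G\e)J\e\Res\|_{\L(\Omega)\to\H^1(\Omega\e)}&\le C(\delta\e+\eps\ell\e),\label{th2:G}\\
\|\Res\e J\e-J\e\Res\|_{\L(\Omega)\to\H^1(\Omega\e)}&\le C(\delta\e+V\e Q\e^{-1/2}).\label{th2:plain}
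\end{align}
\end{theorem}

\begin{theorem}\label{th3}
Let $P<\infty$ or $Q<\infty$. Then the Hausdorff distance between the spectra $\sigma(\Res\e)$ and $\sigma(\Res)$ is at most $C\delta\e$.
\end{theorem}

\begin{theorem}\label{th4}
Let $P=Q=\infty$. Then $\|\Res\e\|_{\L(\Omega\e)\to\L(\Omega\e)}\le C\max\{P\e^{-1};\,Q\e^{-1};\,\eps^2\}$.
\end{theorem}

\begin{remark}
Since $\delta\e\le C\eta\e$, the estimates \eqref{th1:L2}, \eqref{th2:plain} and Theorem~\ref{th3} imply Theorems~2.1, 2.2 and~2.7 of \cite{KP22}, respectively. Theorem~\ref{th4} is Theorem~2.8 there.

Theorem~2.4 of \cite{KP22} concerns $0<Q<\infty$. In that case \eqref{PQV} gives $\Lambda\e^{n/2}\le C\eps$. So the right-hand side of \eqref{th2:G} is at most $C(|V\e-V|+\eps\ell\e)$, which is the rate of that theorem for $n=2,3$ and improves it for $n\ge4$.

Theorem~7.1 of \cite{KP22} assumes $P<\infty=Q$ or $P=0<Q$, and has the rate $\max\{P\e Q\e^{-1/2};\,|P\e-P|;\,\eps;\,\Lambda\e^{n/2}\}$. It follows from \eqref{th2:plain}, because then $V=P$, $0\le P\e-V\e\le(P\e Q\e^{-1/2})^2$, and $P\e Q\e^{-1/2}$ is bounded.

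As an example of the gain, for $n=3$, $\gamma\e=1$ and $d\e=\eps^{3/2}$ we have $\eta\e\asymp\eps^{1/4}$ and $\delta\e\asymp\eps^{3/4}$.
\end{remark}

Section~\ref{sec:3} contains the auxiliary inequalities, Section~\ref{sec:4} the two properties of the corrector that we need, and Section~\ref{sec:5} the proofs of the theorems.

\section{Useful estimates}\label{sec:3}

We take for granted the Poincar\'e inequality and the trace and extension theorems on a fixed cube, ball or spherical shell.

\begin{lemma}\label{lem:weight}
Let $\rho\colon\square\ie\to[0,1]$ be measurable and let $g\in\H^1(\square\ie)$. Then
\[
\|\rho g\|_{\L(\square\ie)}\le\eps^{-n/2}\|\rho\|_{\L(\square\ie)}\|g\|_{\L(\square\ie)}+C\eps\|\nabla g\|_{\L(\square\ie)}.
\]
\end{lemma}

\begin{proof}
Let $m$ be the mean of $g$ over $\square\ie$. Then $|\rho g|\le\rho|m|+|g-m|$ and $|m|\le\eps^{-n/2}\|g\|_{\L(\square\ie)}$. Apply Poincar\'e's inequality to $g-m$.
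\end{proof}

Write $\langle h\rangle_{i,t}$ for the mean of $h$ over the sphere $|x-x\ie|=t$, and set
\[
M\e(h)\ceq\eps^n\sum_i\langle h\rangle_{i,\eps/4}.
\]

\begin{lemma}\label{lem:mean}
For $h\in\W^{1,1}_0(\Omega)$,
\[
\Big|M\e(h)-\int_\Omega h\d x\Big|\le C\eps\|\nabla h\|_{\Lone(\Omega)}.
\]
\end{lemma}

\begin{proof}
Apply the trace and Poincar\'e inequalities in $\W^{1,1}$ of the unit cube to a function minus its mean, and rescale. This gives, for every $h\in\W^{1,1}(\square\ie)$,
\begin{equation}\label{cell}
\Big|\eps^n\langle h\rangle_{i,\eps/4}-\int_{\square\ie}h\d x\Big|\le C\eps\|\nabla h\|_{\Lone(\square\ie)}.
\end{equation}
It remains to bound $\int|h|$ over the cells which meet $\Omega$ but are not contained in it. Extend $h$ by zero to $\R^n$. Such a cell contains a point $y\in\partial\Omega$, and the concentric cube $K$ of side $3\eps$ contains $B(y,\eps)$. By \eqref{density}, $h$ vanishes on a subset of $K$ of measure at least $c\eps^n$. Hence the mean $m$ of $h$ over $K$ satisfies $c\eps^n|m|\le\|h-m\|_{\Lone(K)}$, and so
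\[
\|h\|_{\Lone(K)}\le C\|h-m\|_{\Lone(K)}\le C\eps\|\nabla h\|_{\Lone(K)}.
\]
Each point lies in at most $3^n$ of the cubes $K$. Summing over all cells finishes the proof.
\end{proof}

The following extension lemma is standard (cf.\ \cite{CS79}).

\begin{lemma}\label{lem:ext}
Every $g\in\dom(\a\e)$ has an extension $v\in\H^1_0(\Omega)$ with $\|v\|_{\H^1(\Omega)}\le C\|g\|_{\H^1(\Omega\e)}$.
\end{lemma}

\begin{proof}
Let $T$ be a bounded extension operator from $\H^1(S)$, $S\ceq\{1<|x|<2\}$, to $\H^1(B(0,2))$. Extend $g\in\H^1(S)$ by $m+T(g-m)$, where $m$ is its mean over $S$. This extension is bounded in $\H^1$, and by Poincar\'e's inequality on $S$ the $\L$ norm of its gradient is at most $C\|\nabla g\|_{\L(S)}$. Now use it, rescaled, on each of the disjoint shells $S_i\ceq x\ie+d\e S\subset\square\ie$. We get
\[
\|\nabla v\|_{\L(D\ie)}\le C\|\nabla g\|_{\L(S_i)},\qquad
\|v\|_{\L(D\ie)}\le C\big(\|g\|_{\L(S_i)}+d\e\|\nabla g\|_{\L(S_i)}\big),
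\]
and it remains to sum the squares.
\end{proof}

The last lemma is not needed for Theorem~\ref{th1}. It is a variant of the radial estimate in \cite[Lemma~4.7]{KP22}. For a scalar or vector function $g$ put $N_i(g,t)\ceq(\eps^n\langle|g|^2\rangle_{i,t})^{1/2}$.

\begin{lemma}\label{lem:radial}
For $g\in\H^1(\square\ie)$ and $d\e\le t\le\eps/4$ one has $N_i(g,\eps/4)\le C\|g\|_{\H^1(\square\ie)}$ and
\begin{equation}\label{radial}
|N_i(g,t)-N_i(g,\eps/4)|\le\int_{d\e}^{\eps/4}N_i(\nabla g,\tau)\d\tau\le Q\e^{-1/2}\|\nabla g\|_{\L(Y\ie)}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{cell} with $h=|g|^2$. For \eqref{radial} we may assume that $g$ is smooth. Integration along rays and Minkowski's inequality give the left inequality. The right one is the Cauchy--Schwarz inequality combined with
\begin{equation}\label{cap}
\int_{d\e}^{\eps/4}\frac{\eps^n\d\tau}{\varkappa_n\tau^{n-1}}\le\eps^n\Phi(d\e)=Q\e^{-1}.
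\end{equation}
This proves the lemma.
\end{proof}

\section{Properties of the corrector}\label{sec:4}

In this section $P<\infty$ or $Q<\infty$, so that $V\e\le C$. The first lemma explains the formula for $V\e$.

\begin{lemma}\label{lem:green}
For every $h\in\H^1(\Omega)$ with compact support,
\[
\int_{\Omega\e}\nabla w\e\cdot\nabla h\d x+\gamma\e\sum_i\int_{\partial D\ie}w\e h\d s=V\e M\e(h).
\]
\end{lemma}

\begin{proof}
The gradient of $w\e$ vanishes outside the shells $Y\ie$. In $Y\ie$ the function $w\e$ is radial, with derivative $V\e\eps^n/(\varkappa_nt^{n-1})$ at radius $t$. Polar coordinates give
\[
\int_{Y\ie}\nabla w\e\cdot\nabla h\d x=V\e\eps^n\big(\langle h\rangle_{i,\eps/4}-\langle h\rangle_{i,d\e}\big).
\]
On $\partial D\ie$ we have $w\e=1-V\e/Q\e$, so by \eqref{PQV}
\[
\gamma\e\int_{\partial D\ie}w\e h\d s=P\e\eps^n(1-V\e/Q\e)\langle h\rangle_{i,d\e}=V\e\eps^n\langle h\rangle_{i,d\e}.
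\]
Add the two equalities and sum over $i$.
\end{proof}

A single weight will account for both the corrector and the holes. Let
\[
\rho\e\ceq1\ \text{ in }D\e,\qquad\rho\e\ceq\omega\e\ \text{ in }\Omega\e .
\]
Then $\omega\e\le\rho\e\le1$, $\one_{D\e}\le\rho\e$ and $1-\rho\e=\one_{\Omega\e}w\e$.

\begin{lemma}\label{lem:small}
For every $g\in\H^1(\Omega)$ one has $\|\rho\e g\|\le C(\eps+\Lambda\e^{n/2})\|g\|_{\H^1(\Omega)}$.
\end{lemma}

\begin{proof}
Outside the cells $\square\ie$, $i\in\I\e$, we have $\rho\e=V\e\eps^n\Phi(\eps/4)\le C\eps$. In such a cell $r\e(x)\ge|x-x\ie|/(2\sqrt n)$. Therefore
\[
\omega\e^2\le\omega\e\le C\eps^n|x-x\ie|^{2-n}\quad(n\ge3),\qquad
\omega\e^2\le C\eps^4(\ln r\e)^2\le C\eps^4|x-x\ie|^{-1}\quad(n=2).
\]
In both cases $\int_{\square\ie}\omega\e^2\d x\le C\eps^{n+2}$. Adding the volume of the hole, we find
\[
\eps^{-n}\|\rho\e\|^2_{\L(\square\ie)}\le C(\eps^2+\Lambda\e^n).
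\]
Apply Lemma~\ref{lem:weight} in each cell and sum the squares.
\end{proof}

\section{Proof of the main results}\label{sec:5}

In the first three subsections $f\in\L(\Omega)$, $u\e=\Res\e J\e f$ and $u=\Res f$. By \eqref{reg}, $\|u\|_{\H^2(\Omega)}\le C\|f\|$. We omit the symbol $J\e$ where no confusion can arise.

\subsection{Proof of Theorem~\ref{th1}}

Put $z\ceq u\e-w\e u\in\dom(\a\e)$, and let $v\in\mathsf C_0^\infty(\Omega)$. The product rule gives
\[
\nabla(w\e u)\cdot\nabla\bar v=w\e\nabla u\cdot\nabla\bar v+\nabla w\e\cdot\nabla(u\bar v)+\bar v\,\nabla\omega\e\cdot\nabla u .
\]
Since $\omega\e$ is constant in the holes, the last term can be integrated over all of $\Omega$. Integration by parts then produces no boundary terms:
\[
\int_{\Omega\e}\bar v\,\nabla\omega\e\cdot\nabla u\d x=-\int_\Omega\omega\e\big(\nabla u\cdot\nabla\bar v+\bar v\Delta u\big)\d x .
\]
Together with Lemma~\ref{lem:green} for $h=u\bar v$, this yields
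\[
\bb\e[w\e u,v]=\int_\Omega(1-\rho\e)\big(\nabla u\cdot\nabla\bar v+u\bar v\big)\d x-\int_\Omega\omega\e\big(\nabla u\cdot\nabla\bar v+\bar v\Delta u\big)\d x+V\e M\e(u\bar v).
\]
On the other hand, the equations for $u\e$ and $u$ give
\[
\bb\e[u\e,v]=\int_{\Omega\e}f\bar v\d x=\int_\Omega\big(\nabla u\cdot\nabla\bar v+u\bar v+Vu\bar v\big)\d x-\int_{D\e}f\bar v\d x .
\]
Subtracting, we obtain the identity
\begin{equation}\label{identity}
\begin{aligned}
\bb\e[z,v]={}&\int_\Omega(\rho\e+\omega\e)\nabla u\cdot\nabla\bar v\d x+\int_\Omega\big(\rho\e u+\omega\e\Delta u-\one_{D\e}f\big)\bar v\d x\\
&+(V-V\e)\int_\Omega u\bar v\d x+V\e\Big(\int_\Omega u\bar v\d x-M\e(u\bar v)\Big).
\end{aligned}
\end{equation}
The first two integrals together are bounded in modulus by
\[
2\|\rho\e\nabla u\|\,\|\nabla v\|+\big(\|u\|+\|\Delta u\|+\|f\|\big)\|\rho\e v\|,
\]
and Lemma~\ref{lem:small} applies to $\nabla u$ and to $v$. By Lemma~\ref{lem:mean}, the last term is bounded by $C\eps\|\nabla(u\bar v)\|_{\Lone(\Omega)}\le C\eps\|u\|_{\H^1(\Omega)}\|v\|_{\H^1(\Omega)}$. Consequently
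\[
|\bb\e[z,v]|\le C\delta\e\|f\|\,\|v\|_{\H^1(\Omega)} .
\]
For fixed $\eps$ both sides are continuous in $v\in\H^1_0(\Omega)$, so the inequality holds on that space. Taking for $v$ the extension of $z$ from Lemma~\ref{lem:ext}, we get
\[
\|z\|^2_{\H^1(\Omega\e)}\le\bb\e[z,z]\le C\delta\e\|f\|\,\|z\|_{\H^1(\Omega\e)},
\]
which is \eqref{th1:H1}. Finally, $u\e-u=z-\omega\e u$, and $\|\omega\e u\|\le C\delta\e\|f\|$ by Lemma~\ref{lem:small}. This proves \eqref{th1:L2}.\qed

\subsection{Proof of Theorem~\ref{th2}}

The Lipschitz function $\psi\ceq1+G\e-w\e$ on $\Omega\e$ vanishes in the shells $Y\ie$. At the other points the distance to the centers of the holes is at least $\eps/4$, so $|\psi|\le C\eps^2\ell\e$ and $|\nabla\psi|\le C\eps\ell\e$. Hence $\|\psi u\|_{\H^1(\Omega\e)}\le C\eps\ell\e\|f\|$, and \eqref{th2:G} follows from \eqref{th1:H1}.

For \eqref{th2:plain} we have to bound $\omega\e u$ in $\H^1(\Omega\e)$. Lemma~\ref{lem:small} takes care of $\omega\e u$ and $\omega\e\nabla u$, which leaves $u\nabla w\e$. We apply Lemma~\ref{lem:radial} first to $u$ and then to $\nabla u$. With suprema taken over $d\e\le t\le\eps/4$,
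\[
\sup_tN_i(u,t)\le N_i(u,\eps/4)+\eps\sup_tN_i(\nabla u,t)\le C\big(1+\eps Q\e^{-1/2}\big)\|u\|_{\H^2(\square\ie)} .
\]
By polar coordinates and \eqref{cap},
\[
\|u\nabla w\e\|^2_{\L(Y\ie)}=V\e^2\int_{d\e}^{\eps/4}\frac{\eps^nN_i(u,t)^2}{\varkappa_nt^{n-1}}\d t\le V\e^2Q\e^{-1}\sup_tN_i(u,t)^2 .
\]
Summing over $i$ and using $V\e\le Q\e$, we get $\|u\nabla w\e\|\le C(V\e Q\e^{-1/2}+\eps)\|f\|$. Together with \eqref{th1:H1} this proves \eqref{th2:plain}.\qed

\subsection{Proof of Theorem~\ref{th3}}

The adjoint $J\e^*$ is extension by zero, so $J\e^*\Res\e J\e=\Res\e\oplus0$ in $\L(\Omega\e)\oplus\L(D\e)$. This operator has the same spectrum as $\Res\e$, because $\A\e$ is unbounded and hence $0\in\sigma(\Res\e)$. By \eqref{th1:L2} and Lemma~\ref{lem:small},
\[
\|J\e^*\Res\e J\e f-\Res f\|\le\|u\e-u\|_{\L(\Omega\e)}+\|\one_{D\e}u\|\le C\delta\e\|f\| .
\]
The Hausdorff distance between the spectra of two bounded self-adjoint operators does not exceed the norm of their difference \cite[Theorem~V.4.10]{Ka66}. The theorem follows.\qed

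\subsection{Proof of Theorem~\ref{th4}}

We may assume $P\e>0$. Let $g\in\dom(\a\e)$, and let $v$ be its extension from Lemma~\ref{lem:ext}. Lemma~\ref{lem:mean} with $h=|v|^2$ gives $\|v\|^2\le M\e(|v|^2)+C\eps\|v\|\,\|\nabla v\|$, whence
\[
\|g\|^2_{\L(\Omega\e)}\le\|v\|^2\le2M\e(|v|^2)+C\eps^2\,\bb\e[g,g].
\]
Since $N_i(v,d\e)^2=P\e^{-1}\gamma\e\|g\|^2_{\L(\partial D\ie)}$, inequality \eqref{radial} with $t=d\e$ yields
\[
M\e(|v|^2)=\sum_iN_i(v,\eps/4)^2\le2\max\{P\e^{-1};\,Q\e^{-1}\}\,\a\e[g,g].
\]
Thus $\|g\|^2_{\L(\Omega\e)}\le C\max\{P\e^{-1};\,Q\e^{-1};\,\eps^2\}\,\bb\e[g,g]$ for all $g\in\dom(\a\e)$. This lower bound for $\A\e+\Id$ is equivalent to the asserted bound for its inverse.\qed

\end{document}
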